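\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\id}{\operatorname{id}}

\title{Topologically stable maps of infinite singularity type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

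\begin{abstract}
We study topologically stable smooth maps by means of the algebras of their fibers. In 1995 du Plessis and Wall conjectured that local topological stability is characterized by two conditions on jets: avoiding the singularities of large contact codimension, and multitransversality to a stratification of the remaining ones.

Our first main result is that this conjecture is false. For every sufficiently large relative dimension we construct a proper map that is topologically stable over every open subset of its target, and yet has a germ with infinite dimensional local algebra. This algebra belongs to a real monomial curve with two conjugate branches and no nontrivial deformations of negative weight.

Our second main result is that the dimension of the local algebra is not a topological invariant of $C^\infty$-stable germs. The ratio of the dimensions for two topologically equivalent stable germs can be arbitrarily large.
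\end{abstract}

\maketitle

\section{Introduction}

Consider proper smooth maps between manifolds of dimensions $n$ and $p$. The $C^\infty$-stable ones are characterized by a transversality condition, and their germs are classified by local algebras \cite{Ma4}, but they are dense only in the nice dimensions. Topologically stable maps are dense in all dimensions \cite{MaS,GWPL}. The proof of this gives a sufficient condition for topological stability, which is known not to be necessary.

In their monograph \cite{dPW}, du Plessis and Wall conjectured a necessary and sufficient condition, which we recall as Conjecture~\ref{con:dPW}. They proved a version of it in a range of dimensions reaching beyond the nice ones \cite[Thm.~1.6]{dPW}; see \cite[Sect.~7]{Ruas} for a recent account. In every dimension the conjecture predicts that a locally topologically stable map has \emph{finite singularity type}. For $n<p$ this means that all its local algebras are finite dimensional. In this paper we show that the prediction fails (Theorem~\ref{thm:main}).

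The first idea is to use a singularity whose local algebra defines a complex curve with just one real point. Usually such a curve is detected by real topology: the equation $x^2+y^2=0$ deforms to a circle. Suppose, however, that the equations are weighted homogeneous and that every nontrivial perturbation by terms of lower weight has only finitely many complex zeros. Then the nearby real fibers, away from one linear subspace of the target, are Artin algebras of bounded dimension. On such fibers, terms of high order can be interpolated by terms of low order with very small coefficients. This is enough to trivialize every perturbation of the map.

The second idea is a construction of equations with this property. We take a real monomial curve whose semigroup is described by expansions in base $3$. Its relations are so spread out that no single shift of degree can free a generator from all of them. The construction is in Section~\ref{s:curves} and Appendix~\ref{s:semigroup}.

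The same argument compares $C^\infty$-stable germs whose algebras have different dimensions. Damon and Galligo \cite{DG} proved that this dimension is a topological invariant for stable germs with $n\le p$ that are of discrete algebra type or have kernel rank at most two. Theorem~\ref{thm:delta} shows that it is not one in general.

\medskip
Trivializing an unfolding by vector fields controlled by a weighted distance is a method of Looijenga \cite{Lo}, Wirthm\"uller \cite{Wi} and Damon \cite{Da1,Da2}. They apply it to finitely determined germs. Our germ is not finitely determined even for contact equivalence, so it has no finite dimensional versal unfolding. Deformations of negative weight were introduced by Pinkham \cite{Pi}, and our combinatorial criterion for their absence is a real, two-branch variant of Buchweitz's description of $T^1$ of a monomial curve \cite{Bu}. For Artin algebras, trivial negative tangents were used in \cite{IE,Je} to find components of Hilbert schemes.

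\medskip
\noindent\emph{A note to experts.} An example of May, see \cite[Ex.~7.16]{Ruas}, is topologically stable without being transverse to any invariant stratification. It is not locally stable, so it is consistent with the conjecture. Our map is proper and locally stable. Its source is not compact, and its dimensions are very large. We make no claim for $n\ge p$, nor about a modified conjecture in which jets of infinite codimension would be allowed to lie in the strata.

\bigskip
Manifolds and maps are real and of class $C^\infty$, and spaces of maps carry the Whitney topology. The relative dimension $p-n$ is denoted by $l$.

\section{Topological stability}\label{s:stability}

\subsection{Local algebras}
The local algebra of a germ $g:(\RR^n,0)\to(\RR^p,0)$ is
\[
Q_g=\RR[[x_1,\dots,x_n]]/(g_1,\dots,g_p).
\]
Let $W^k(n,p)\subset J^k(n,p)$ be the set of $k$-jets whose contact codimension is at least $k$, see \cite{MaS,GWPL}. We need only one property of these sets. If $n<p$ and $\dim Q_g=\infty$, then $g$ is not $\K$-finite, and so its $k$-jet lies in $W^k(n,p)$ for every~$k$.

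\subsection{The conjecture and the main results}
\begin{df}
A map $\pi:N\to P$ is \emph{$C^0$-stable} if for every $g$ in some neighborhood of $\pi$ there are homeomorphisms $h$ of $N$ and $k$ of $P$ with $g\circ h=k\circ\pi$. It is $C^0$-stable \emph{with small equivalences} if, by shrinking this neighborhood, $h$ and $k$ can be taken in any prescribed Whitney $C^0$-neighborhoods of the identity maps.
\end{df}

\begin{con}[{\cite[Conj.~1.4]{dPW}}]\label{con:dPW}
There is a $\K$-invariant semialgebraic stratification $\mathcal B^k(n,p)$ of $J^k(n,p)\setminus W^k(n,p)$ with the following property. A map $\pi:N^n\to P^p$ is locally $C^0$-stable if and only if, for $k$ with $\operatorname{codim}W^k(n,p)>n$, the jet $j^k\pi$ avoids $W^k(n,p)$ and is multitransverse to $\mathcal B^k(n,p)$.
\end{con}

\begin{thm}\label{thm:main}
There is an integer $l_0\ge1$ such that for every $l\ge l_0$ and all sufficiently large $n$ there exists a proper map $\pi:N^n\to P^{n+l}$ with finite fibers and the following properties.
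\begin{enumerate}
\item For every open set $U\subset P$, the restriction $\pi^{-1}(U)\to U$ is $C^0$-stable with small equivalences.
\item The local algebra of $\pi$ at some point is infinite dimensional.
\end{enumerate}
\end{thm}

By (1) the map $\pi$ is locally $C^0$-stable: its germ along each fiber has arbitrarily small $C^0$-stable representatives. In addition, every unfolding of each of its germs is topologically trivial, see Remark~\ref{rem:unfoldings}. By (2) the jet $j^k\pi$ meets $W^k$ for every $k$.

\begin{cor}
Conjecture~\ref{con:dPW} is false in the dimensions of Theorem~\ref{thm:main}, however large $k$ is taken.
\end{cor}

\begin{thm}\label{thm:delta}
For every $c>0$ there exist topologically equivalent $C^\infty$-stable germs $g,g':(\RR^n,0)\to(\RR^p,0)$, with $n<p$, such that $\dim Q_{g'}>c\cdot\dim Q_g$.
\end{thm}

Both theorems are proved in Section~\ref{s:consequences}.

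\section{Admissible genotypes}\label{s:genotypes}

\subsection{Weights}
Give the coordinates of $\RR^m$ positive integer weights $w_1,\dots,w_m$. We write
\[
\rho\cdot x=(\rho^{w_1}x_1,\dots,\rho^{w_m}x_m),\qquad \|x\|=\max_i|x_i|^{1/w_i},\qquad Q=\{\|x\|\le1\}.
\]
Let $f:\RR^m\to\RR^b$ be a polynomial map whose components are weighted homogeneous of positive degrees $d_1,\dots,d_b$. The \emph{depth} of a monomial vector $x^\mu e_j$ is $d_j-\langle w,\mu\rangle$. Let $\PP_k$ be the span of those of depth $k$, and let $\PP_{>k}$ be the sum of the $\PP_i$ with $i>k$. Thus $f\in\PP_0$, and $\PP_{>0}$ consists of the perturbations of lower weight. For $F:Q\to\RR^b$ and $0<\rho\le1$ define the rescaling
\[
F^{[\rho]}(y)=\big(\rho^{-d_j}F_j(\rho\cdot y)\big)_{j}.
\]
It acts on $\PP_k$ as multiplication by $\rho^{-k}$.

Consider pairs $\gamma=(\eta,A)$ of a polynomial vector field and a polynomial matrix, such that $\eta_i$ has weighted degree less than $w_i$ and $A_{ij}$ has weighted degree less than $d_i-d_j$. They act by
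\[
\gamma F=dF\cdot\eta+AF.
\]
These pairs form a finite dimensional space, graded by the positive amount by which they raise depth. Let $T\subset\PP_{>0}$ be the space of all $\gamma f$. Fix a graded space $\g$ of pairs that maps isomorphically onto $T$, and a graded complement $V$, so that $\PP_{>0}=T\oplus V$.

\begin{df}
We call $f$ an \emph{admissible genotype} if
\begin{enumerate}
\item[(G1)] the only real zero of $f$ is the origin;
\item[(G2)] the complex zero set of $f$ has positive dimension;
\item[(G3)] for every nonzero $v\in V$, the map $f+v$ has finitely many complex zeros.
\end{enumerate}
\end{df}

\begin{ex}
The map $(x,y)\mapsto(x^2+y^2,0,0)$ satisfies (G1) and (G2). It fails (G3), since a constant term in the first component produces a conic.
\end{ex}

\begin{thm}\label{thm:exist}
There is an integer $m$ such that admissible genotypes $\RR^m\to\RR^b$ exist for all sufficiently large $b$.
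\end{thm}

We prove this in Section~\ref{s:curves}. Until then, $f$ is a fixed admissible genotype.

Let $\varphi_\alpha$, $\alpha\in A_+$, be a homogeneous basis of $V$, with depths $k_\alpha>0$. Let $\nu$ be a common multiple of the $k_\alpha$, and for $v=\sum u_\alpha\varphi_\alpha$ put
\[
\rho(v)=\Lambda\Big(\sum_{\alpha\in A_+}u_\alpha^{2\nu/k_\alpha}\Big)^{1/2\nu}.
\]
Then $\rho(v^{[\sigma]})=\rho(v)/\sigma$. By (G1), the minimum $c_0$ of $|f|$ on $\partial Q$ is positive. We choose the constant $\Lambda$ so large that
\begin{equation}\label{w:Lambda}
\rho(v)\le1\quad\Longrightarrow\quad |v|\le c_0/2\ \text{ on }Q.
\end{equation}
The set $\Sigma=\{v\in V\mid\rho(v)=1\}$ is compact and does not contain $0$.

\subsection{Interpolation on fibers}
For smooth $F:Q\to\RR^b$, let $(F)\subset C^\infty(Q)$ be the ideal generated by its components, and put $\len F=\dim C^\infty(Q)/(F)$. This number sees only the real zeros of $F$. Let $\m_y$ be the maximal ideal of a point $y\in Q$. The next lemma is a simple form of Newton interpolation, cf.~\cite{Ke}.

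\begin{lemma}\label{lem:newton}
For any points $y_1,\dots,y_D\in Q$ there is a linear map $\Pi$ from $C^\infty(Q)$ to polynomials of degree less than $D$ such that
\[
h-\Pi h\in\m_{y_1}\cdots\m_{y_D},\qquad \|\Pi h\|\le C\|h\|_{C^D}.
\]
The constant $C$ depends only on $D$ and $m$, and $\Pi h$ depends continuously on the points.
\end{lemma}
\begin{proof}
Write $h(y)=h(y_1)+\sum_i(y-y_1)_i\,h_i(y)$, where $h_i(y)=\int_0^1\partial_ih(y_1+s(y-y_1))\,ds$. Put $\Pi h=h(y_1)+\sum_i(y-y_1)_i\,\Pi'h_i$, where $\Pi'$ is the operator for $y_2,\dots,y_D$, and use induction. For $D=0$ the operator is zero.
\end{proof}

An ideal of codimension at most $D$ contains a product of $D$ maximal ideals, as one sees from a composition series of the quotient.

\begin{pro}\label{pro:length}
There exist $D$ and $\varepsilon_0>0$ such that $\len F<D$ whenever $\|F-f-v\|_{C^D}\le\varepsilon_0$ for some $v\in\Sigma$.
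\end{pro}
\begin{proof}
We first show that if $F_s\to F$ in the $C^D$ norm and $\len F_s\ge D$ for all $s$, then $\len F\ge D$.

The ideal $(F_s)$ lies in an ideal of finite codimension at least $D$. This is clear if $F_s$ has infinitely many zeros, and otherwise it follows from Nakayama's lemma. Using a composition series, we find an ideal $I_s\supset(F_s)$ of codimension exactly $D$. Let $\Pi_s$ be an operator from Lemma~\ref{lem:newton} with $h-\Pi_sh\in I_s$ for all $h$. Every functional $\lambda$ vanishing on $I_s$ satisfies $\lambda=\lambda\circ\Pi_s$. Choose $D$ such functionals whose restrictions to polynomials of degree less than $D$ are orthonormal. They are uniformly bounded with respect to the $C^D$ norm. Along a subsequence, the interpolation points and the restrictions converge. We obtain $D$ independent functionals on $C^\infty(Q)$. They vanish on $(F)$, because $\lambda_s(hF_j)=\lambda_s\big(h(F_j-F_{s,j})\big)\to0$. This proves the claim.

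By (G3), $\len(f+v)$ is finite for every $v\in\Sigma$. The closed sets $\{v\in\Sigma\mid\len(f+v)\ge D\}$ decrease and have empty intersection, so one of them is empty. For this $D$, the claim and the compactness of $\Sigma$ give $\varepsilon_0$.
\end{proof}

Fix this $D$. Fix $K\ge1$ such that $\PP_{>-K}$ contains all polynomial maps of ordinary degree less than $D$. Let $\varphi_\alpha$, $\alpha\in A_0$, be the monomial vectors with depths $-K<k_\alpha\le0$. With $\mathcal A=A_+\sqcup A_0$ we have
\[
\PP_{>-K}=T\oplus\langle\varphi_\alpha\mid\alpha\in\mathcal A\rangle.
\]

\begin{pro}\label{pro:solve}
There exist $0<\varepsilon<\min(\varepsilon_0,c_0/2)$ and $C$ with the following property. Suppose that $v\in\Sigma$ and that smooth maps $F,\psi_\alpha:Q\to\RR^b$ satisfy
\[
\|F-f-v\|_{C^{D+1}}\le\varepsilon,\qquad\|\psi_\alpha-\varphi_\alpha\|_{C^D}\le\varepsilon .
\]
Then for every smooth $H:Q\to\RR^b$ there are $\gamma\in\g$ and $c\in\RR^{\mathcal A}$ such that
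\[
H+\gamma F+\sum c_\alpha\psi_\alpha\in(F)\,C^\infty(Q)^b,\qquad |c|\le C\|H\|_{C^D}.
\]
\end{pro}
\begin{proof}
Consider the linear maps
\[
\Theta_0(\gamma,c)=\gamma(f+v)+\sum c_\alpha\varphi_\alpha,\qquad\Theta(\gamma,c)=\gamma F+\sum c_\alpha\psi_\alpha .
\]
For $v=0$ the first one is a graded isomorphism $\g\oplus\RR^{\mathcal A}\to\PP_{>-K}$. The term $\gamma v$ has strictly greater depth than $\gamma f$. Hence $\Theta_0$ is an isomorphism for every $v$, and its inverse is bounded uniformly on $\Sigma$.

By Proposition~\ref{pro:length} there is an operator $\Pi$ as in Lemma~\ref{lem:newton} with $h-\Pi h\in(F)$ for all $h$. Applied to components, it takes values in $\PP_{>-K}$. The operator $\Pi(\Theta-\Theta_0)$ has norm $O(\varepsilon)$. So for small $\varepsilon$ the equation
\[
\Theta_0z+\Pi(\Theta-\Theta_0)z=-\Pi H
\]
has a solution $z=(\gamma,c)$ of norm $O(\|H\|_{C^D})$. Modulo $(F)$, this equation reads $\Theta z=-H$.
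\end{proof}

\section{The unfolding and its stability}\label{s:unfolding}

\subsection{Definition of the map}
Let $a\ge0$ and $p=|\mathcal A|+a$. A point $u\in\RR^p$ has coordinates $u_\alpha$, $\alpha\in\mathcal A$, and $a$ further coordinates, which we call \emph{idle}. Put
\[
E(x,u)=f(x)+\sum_{\alpha\in\mathcal A}u_\alpha\varphi_\alpha(x),\qquad \rho(u)=\rho\Big(\sum_{\alpha\in A_+}u_\alpha\varphi_\alpha\Big).
\]
For a smooth germ $F$ at $0\in\RR^m$, let $JF\in\PP_{>-K}$ be the part of its Taylor series of depth greater than $-K$. Let $J_TF$ be the component of $JF$ in $T$.

The map $E$ is a submersion at $(0,0)$. Indeed, constant vectors lie in $T\oplus V$, and the value of $\gamma f$ at $0$ lies in the image of $df_0$. Using also (G1), we can choose an open ball $P\subset\RR^p$ around the origin so small that for $u\in P$:
\begin{enumerate}
\item[(P1)] $\rho(u)<1$, and $E(\cdot,u)$ has no zeros with $\frac12\le\|x\|\le2$;
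\item[(P2)] $E$ is a submersion at its zeros in $Q\times P$;
\item[(P3)] $\sum_{\alpha\in A_0}|u_\alpha|\,\|\varphi_\alpha\|_{C^{D+1}}\le\varepsilon/2$;
\item[(P4)] the linear map $\g\to T$, $\gamma\mapsto J_T\big(\gamma E(\cdot,u)\big)$, is invertible.
\end{enumerate}

\begin{df}
Let $N=\{(x,u)\in Q\times P\mid E(x,u)=0\}$, and let $\pi:N\to P$ be the projection.
\end{df}

The set $N$ is a manifold of dimension $n=m+p-b$, and $\pi$ is proper. The local algebra of $\pi$ at $(0,0)$ is $\RR[[x]]/(f)$. It is infinite dimensional by (G2).

\begin{thm}\label{thm:stable}
The map $\pi$ has finite fibers. For every open $U\subset P$, its restriction over $U$ is $C^0$-stable with small equivalences.
\end{thm}

The proof takes the rest of this section. Fix $U$. For a map $E'$ on $Q\times U$, write $\pi_{E'}$ for the projection of its zero set to $U$. \emph{Small} always refers to the Whitney topology. Since $x$ varies in a compact set, this means that finitely many derivatives are bounded by a prescribed positive continuous function of $u$. We use the standard facts that diffeomorphisms form an open set, that inversion is continuous on it, and that composition with proper maps is continuous \cite[\S2]{Ma2}.

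\subsection{Normal form}
\begin{df}
A \emph{remainder} is a smooth map $R:Q\times U\to\RR^b$ with $J\big(R(\cdot,u)\big)=0$ for all $u$.
\end{df}

\begin{pro}\label{pro:normal}
Every map $g$ sufficiently close to $\pi|_{\pi^{-1}(U)}$ is $C^\infty$-equivalent to $\pi_{E+R}$ for some remainder $R$. As $g$ tends to $\pi$, the remainder tends to zero, and the equivalence is given by changes of the coordinates $(x,u)$ that tend to the identity.
\end{pro}
\begin{proof}
Using a tubular neighborhood and a cut-off function, extend $g-\pi$ to a small map $\Delta:\RR^m\times U\to\RR^p$ supported in $Q\times U$. Then $\Psi(x,u)=(x,u+\Delta(x,u))$ is a diffeomorphism of $\RR^m\times U$. The map $E'=E\circ\Psi^{-1}$ is close to $E$, and $g=\pi_{E'}\circ\Psi$.

For $\gamma=(\eta,A)\in\g$ put
\[
E'_\gamma(x,u)=\big(1+A(x)\big)\,E'\big(x+\eta(x),u\big).
\]
When $E'=E$, the equation $J_T\big(E'_\gamma(\cdot,u)\big)=0$ has the solution $\gamma=0$, and this solution is nondegenerate by (P4). So for $E'$ close to $E$ it has a small smooth solution $\gamma(u)$. Let $E''(x,u)=E'_{\gamma(u)}(x,u)$. By (P1), the substitution $x\mapsto x+\eta(x)$ identifies the zero sets of $E''$ and $E'$ in $Q\times U$, over $U$. We now have
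\[
J\big(E''(\cdot,u)\big)=f+\sum_{\alpha\in\mathcal A}u'_\alpha(u)\,\varphi_\alpha
\]
with $u'_\alpha-u_\alpha$ small. Together with the unchanged idle coordinates, the functions $u'_\alpha$ define a diffeomorphism of $U$ close to the identity. In the new coordinates, $E''=E+R$ with a small remainder $R$.
\end{proof}

\subsection{Rescaled fibers}
Let $R$ be a small remainder and put $E_t=E+tR$ for $|t|\le2$. Write $\partial_\alpha=\partial/\partial u_\alpha$. Let $\delta_R(u)$ be the maximum, on $Q\times\{u\}$, of the derivatives of $R$ of order at most $D+K+\max d_j+2$.

By Taylor's formula, $R_j$ is a finite sum of terms $x^\mu R_{j\mu}(x,u)$ with $\langle w,\mu\rangle\ge d_j+K$, where the $R_{j\mu}$ are controlled by $\delta_R$. The same holds for $\partial_\alpha R_j$. Hence for $0<\sigma\le1$
\begin{equation}\label{w:remainder}
\|R(\cdot,u)^{[\sigma]}\|_{C^{D+1}}+\sum_\alpha\|\partial_\alpha R(\cdot,u)^{[\sigma]}\|_{C^D}\le C\sigma^K\delta_R(u).
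\end{equation}
Let $v=\sum_{\alpha\in A_+}u_\alpha\varphi_\alpha$. By (P3) and \eqref{w:remainder}, if $R$ is small enough then
\begin{equation}\label{w:rescaled}
\|E_t(\cdot,u)^{[\sigma]}-f-v^{[\sigma]}\|_{C^{D+1}}\le\varepsilon\qquad\text{for all }0<\sigma\le1.
\end{equation}

\begin{lemma}\label{lem:fibers}
Let $u\in U$ and $\rho=\rho(u)$.
\begin{enumerate}
\item If $\rho=0$, then the only zero of $E_t(\cdot,u)$ in $Q$ is the origin.
\item If $\rho>0$, then $E_t(\cdot,u)$ has finitely many zeros in $Q$, and they satisfy $\|x\|<\rho$.
\item Let $\rho>0$, and let $H$ be a smooth $\RR^b$-valued germ along this finite set. There are numbers $\xi_\alpha$ such that $H+\sum\xi_\alpha\partial_\alpha E_t$ lies in the module generated by the $\partial E_t/\partial x_i$ and by the ideal $(E_t(\cdot,u))$. For $H=R(\cdot,u)$ they can be chosen with
\[
|\xi_\alpha|\le C\,\delta_R(u)\,\rho^{K+k_\alpha}.
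\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in Q$ be nonzero, and suppose that $\sigma=\|x\|\ge\rho$. Then $\rho(v^{[\sigma]})\le1$. By \eqref{w:Lambda} and \eqref{w:rescaled}, the map $E_t(\cdot,u)^{[\sigma]}$ does not vanish on $\partial Q$, so $x$ is not a zero. If $\rho=0$, the origin is a zero, because all constant terms of $E_t$ lie in $v=0$. This proves (1) and the inequality in (2).

Let $\rho>0$. Then $v^{[\rho]}\in\Sigma$, so $F=E_t(\cdot,u)^{[\rho]}$ has finite length by Proposition~\ref{pro:length}. This completes (2). Put
\[
\psi_\alpha=\rho^{k_\alpha}(\partial_\alpha E_t)^{[\rho]}=\varphi_\alpha+t\rho^{k_\alpha}(\partial_\alpha R)^{[\rho]}.
\]
Since $K+k_\alpha\ge1$, estimate \eqref{w:remainder} gives $\|\psi_\alpha-\varphi_\alpha\|_{C^D}\le\varepsilon$ for small $R$. Extend $H$ smoothly to $Q$, apply Proposition~\ref{pro:solve} to $H^{[\rho]}$, and undo the rescaling. We obtain (3) with $\xi_\alpha=\rho^{k_\alpha}c_\alpha$. The bound for $H=R$ follows from \eqref{w:remainder}.
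\end{proof}

In particular, taking $R=0$, the fibers of $\pi$ are finite.

\subsection{Removing the remainder}
Let $L=\{u\in U\mid\rho(u)=0\}$.

\begin{pro}\label{pro:trivial}
For a sufficiently small remainder $R$ there are homeomorphisms $k:U\to U$ and $h:\{E=0\}\to\{E+R=0\}$ with $\pi_{E+R}\circ h=k\circ\pi_E$. They are the identity on $L$ and on $\{0\}\times L$, respectively. Their displacements tend to zero in the Whitney $C^0$ topology as $R$ tends to zero.
\end{pro}
\begin{proof}
Let $\mathcal N=\{(x,u,t)\mid E_t(x,u)=0\}\subset Q\times U\times(-2,2)$. By (P1) and (P2) this is a manifold, and it is proper over $U\times(-2,2)$. Choose a continuous function $\delta(u)>C\delta_R(u)$, with $C$ from Lemma~\ref{lem:fibers}. It can be taken as small as we wish if $R$ is small.

\smallskip
\emph{Local vector fields.} Fix $y_0=(u_0,t_0)$ with $u_0\notin L$. Let $Z$ be the fiber of $\mathcal N$ over $y_0$, and let $\m$ be the maximal ideal of $y_0$. Consider the module
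\[
\mathcal M=\big(C^\infty_{\mathcal N,Z}\big)^b\big/\big\langle\partial E_t/\partial x_1,\dots,\partial E_t/\partial x_m\big\rangle .
\]
By Lemma~\ref{lem:fibers}(3), the classes of the $\partial_\alpha E_t$ span $\mathcal M/\m\mathcal M$. By the Malgrange preparation theorem \cite[Ch.~IV]{GG}, they generate $\mathcal M$ over the ring of germs at $y_0$.

Let $\xi^0_\alpha$ be the numbers that the lemma provides for $H=R(\cdot,u_0)$. Then $R+\sum\xi^0_\alpha\partial_\alpha E_t\in\m\mathcal M$. Therefore there are germs $\xi_\alpha(u,t)$ with $\xi_\alpha(y_0)=\xi^0_\alpha$, and germs $\zeta_i$ along $Z$, such that
\[
R+\sum_\alpha\xi_\alpha\,\partial_\alpha E_t+\sum_i\zeta_i\,\frac{\partial E_t}{\partial x_i}=0\quad\text{on }\mathcal N.
\]
This says that the field $\partial_t+\sum\xi_\alpha\partial_\alpha$ lifts to $\mathcal N$ near $Z$. By properness it lifts over a whole neighborhood of $y_0$. If $Z$ is empty we take $\xi=0$. As $\rho<1$ and $K+k_\alpha\ge\max(1,k_\alpha)$, near $y_0$ we have
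\begin{equation}\label{w:bound}
|\xi_\alpha|<\delta(u)\,\rho(u)^{\max(1,k_\alpha)}.
\end{equation}
A partition of unity on $(U\setminus L)\times(-2,2)$ yields a smooth field $\partial_t+\xi$ on this set, which satisfies \eqref{w:bound} and has a smooth lift to $\mathcal N$.

\smallskip
\emph{Integration.} For $\alpha\in A_+$ we have $|u_\alpha|=O(\rho^{k_\alpha})$. So \eqref{w:bound} gives
\[
|\xi(\rho^{2\nu})|\le C'\delta\,\rho^{2\nu},\qquad|\xi|\le C'\delta\,\rho .
\]
If $\delta$ is small, a trajectory stays in a small compact ball around its initial point for $0\le t\le1$. By the first inequality, $\rho$ changes along it by a bounded factor, so it does not reach $L$. The same holds for the reverse flow. The flow from $t=0$ to $t=1$ is therefore a diffeomorphism $k$ of $U\setminus L$. By the second inequality, $k$ and $k^{-1}$ move a point $u$ by $O(\rho(u))$. Hence $k$ extends by the identity on $L$ to a homeomorphism of $U$, and its displacement is small.

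By properness the lifted flow also exists for $0\le t\le1$, and it defines $h$ over $U\setminus L$. By Lemma~\ref{lem:fibers}(1), both zero sets equal $\{0\}\times L$ over $L$, and we let $h$ be the identity there. By Lemma~\ref{lem:fibers}(2), $x$ tends to $0$ on both zero sets as $u$ approaches $L$. Thus $h$ and $h^{-1}$ are continuous.

\smallskip
\emph{The displacement of $h$.} Along a lifted trajectory $(x_t,u_t)$, both $|u_t-u_0|$ and $|E(x_t,u_0)|$ are small. Suppose that, for $u_0$ in a compact set, these quantities tended to zero along a sequence of trajectories while the diameters of the paths $x_t$ did not. A Hausdorff limit of the paths would be a connected subset of a fiber of $\pi$ with more than one point. This is impossible, since the fibers are finite. A locally finite cover of $U$ by compact sets now shows that the displacement of $h$ is small.
\end{proof}

Theorem~\ref{thm:stable} follows from Propositions~\ref{pro:normal} and~\ref{pro:trivial}.

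\begin{rem}\label{rem:unfoldings}
If $g$ preserves some of the idle coordinates, then so do all the equivalences constructed above. Consider an unfolding $(g_s,s)$ of the germ of $\pi$ at a finite subset of a fiber. After a cut-off and a rescaling of $s$, it becomes a small perturbation of $\pi\times\id$, with $s$ among the idle coordinates. So it is equivalent to $\pi\times\id$ by homeomorphisms preserving $s$. Composing with the inverse of the equivalence at $s=0$, we see that the unfolding is topologically trivial.
\end{rem}

\section{Real monomial curves}\label{s:curves}

\subsection{A criterion for admissibility}
Let $G=\ZZ\oplus\ZZ/2$. We write an element as $g=(|g|,\epsilon(g))$ with $\epsilon(g)\in\{0,1\}$, and call $|g|$ its weight. Let $B\subset G$ be a finite set of elements of positive weight, and let $S$ be the monoid that it generates. The polynomial ring $\RR[x_g\mid g\in B]$ is graded by $G$. Let $I$ be the kernel of the homomorphism of real algebras
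\[
\RR[x_g\mid g\in B]\to\CC[t],\qquad x_g\mapsto \mathrm i^{\epsilon(g)}t^{|g|}.
\]
A monomial of degree $d\in G$ maps to $\pm\mathrm i^{\epsilon(d)}t^{|d|}$. Thus $I$ is $G$-graded. It is generated by binomials $x^\mu\pm x^{\mu'}$, and it contains such a binomial for any two monomials of the same degree.

\begin{df}\label{df:rigid}
The set $B$ is \emph{rigid} if the following holds for every $\ell\in G$ with $|\ell|>0$. Suppose that $\theta:B\to\RR$ satisfies $\langle\theta,\mu\rangle=\langle\theta,\mu'\rangle$ whenever $x^\mu$ and $x^{\mu'}$ have the same degree $d$ and $d-\ell\notin S$. Then there is $\kappa\in\RR$ such that $\theta(g)=\kappa|g|$ for all $g\in B$ with $g-\ell\notin S$.
\end{df}

\begin{pro}\label{pro:rigid}
There is a rigid set $B$ that contains two distinct elements of the same weight.
\end{pro}

The proof is combinatorial, and we give it in Appendix~\ref{s:semigroup}. Since a list of generators may contain repetitions, the next statement implies Theorem~\ref{thm:exist}.

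\begin{pro}\label{pro:criterion}
Let $B$ be as in Proposition~\ref{pro:rigid}. Any finite list $f=(f_1,\dots,f_b)$ of binomials generating $I$ is an admissible genotype for the weights $|g|$.
\end{pro}
\begin{proof}
Let $m=|B|$ and $o=(\mathrm i^{\epsilon(g)})_{g\in B}\in\CC^m$. The complexification of $\RR[x]/I$ is a subring of $\CC[t]\times\CC[t]$, and the larger ring is finite over it. So $f$ defines a reduced complex curve, consisting of the points $t\cdot o$ and $t\cdot\bar o$. This gives (G2). At each of its nonzero points, the two coordinates of equal weight have ratio $\pm\mathrm i$. This gives (G1). Being reduced and homogeneous, the curve is smooth at $o$. Hence the kernel of $df_o$ is spanned by the Euler vector $(|g|\,o_g)_g$.

Suppose that (G3) fails for $v=v_k+v_{k+1}+\cdots\in V$, where $v_i$ has depth $i$ and $v_k\ne0$. Put $F_s=f+\sum s^iv_i$ and $\mathcal Z=\{(x,s)\in\CC^{m+1}\mid F_s(x)=0\}$. If $x$ is a zero of $f+v$, then $(s\cdot x,s)\in\mathcal Z$. Thus $\mathcal Z$ has a $\CC^*$-invariant component of dimension at least $2$. It contains the origin, so it meets the hyperplane $s=0$ in an invariant set of positive dimension. After complex conjugation we may assume that it contains $(o,0)$.

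Since $df_o$ has rank $m-1$, near $(o,0)$ the set $\mathcal Z$ lies in a smooth surface on which $s$ is a submersion. So it coincides with this surface. Fixing the first coordinate, we get a holomorphic arc $x(s)$ with
\[
F_s(x(s))=0,\qquad x(0)=o,\qquad x_1(s)=o_1 .
\]
The map $df_o$ is injective on vectors with vanishing first coordinate. Therefore $x(s)=o+s^kz+O(s^{k+1})$ for some $z\in\CC^m$, and
\begin{equation}\label{w:first}
df_o(z)+v_k(o)=0.
\end{equation}

Write $z_g=(\theta_0(g)+\mathrm i\,\theta_1(g))\,o_g$ with $\theta_0,\theta_1$ real. Let $\ell_\epsilon=(k,\epsilon)$, and let $D_j\in G$ be the degree of $f_j$. Decompose $v_k=v^0+v^1$, where the $j$-th component of $v^\epsilon$ has degree $D_j-\ell_\epsilon$. If $f_j=x^\mu\pm x^{\mu'}$, then $v^\epsilon_j(o)\in\mathrm i^\epsilon o^\mu\,\RR$. So \eqref{w:first} splits into the equations
\begin{equation}\label{w:split}
\mathrm i^\epsilon\langle\theta_\epsilon,\mu-\mu'\rangle\,o^\mu+v_j^\epsilon(o)=0,\qquad\epsilon=0,1 .
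\end{equation}

Fix $\epsilon$, and write $\ell=\ell_\epsilon$ and $\theta=\theta_\epsilon$. If $D_j-\ell\notin S$, then $v^\epsilon_j=0$, so $(df_j)_o$ vanishes on the vector $(\theta(g)o_g)_g$. A binomial in $I$ of degree $d$, with $d-\ell\notin S$, is a combination of those $f_j$ for which $d-D_j\in S$. All of these satisfy $D_j-\ell\notin S$. Hence the differential of the binomial at $o$ vanishes on the same vector. This is the hypothesis of Definition~\ref{df:rigid}, and we obtain $\kappa$.

If $g-\ell\in S$, let $\eta_g$ be a real multiple of a monomial of degree $g-\ell$ such that
\[
\eta_g(o)=\mathrm i^\epsilon\big(\theta(g)-\kappa|g|\big)\,o_g .
\]
Otherwise the right side is zero, and we put $\eta_g=0$. By \eqref{w:split}, the real weighted homogeneous map $v^\epsilon+df\cdot\eta$ vanishes at $o$. So its components lie in $I$, and it equals $-Af$ for a matrix $A$ raising depth by $k$. Thus $v^0,v^1\in T$, and $v_k\in T\cap V=0$. This is a contradiction.
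\end{proof}

\subsection{Consequences}\label{s:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:stable} to a genotype from Theorem~\ref{thm:exist}. The relative dimension of $\pi$ is $b-m$, which can be any sufficiently large integer. The idle coordinates give all sufficiently large $n$. The local algebra at the origin is infinite dimensional by (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Take $f$ from Proposition~\ref{pro:criterion} with $b>m$ and $f_b=f_1$. For $s\ge1$ and $\lambda\ne0$ put $f^{(s)}=f+\lambda x_1^se_b$. Its components generate the ideal $I+(x_1^s)$. The ring $\RR[x]/I$ is a one-dimensional graded domain in which $x_1\neq0$. So the dimension $\delta_s$ of the local algebra of $f^{(s)}$ is finite and at least $s$.

Choose $s$ so large that $x_1^se_b$, and $\gamma(x_1^se_b)$ for all $\gamma\in\g$, involve only depths at most $-K$. Then choose $s'>s$ with $\delta_{s'}>c\,\delta_s$. Let $\varphi_\beta$ be the monomial vectors with depths between $-K'$ and $-K$. Here $K'$ is so large that all monomial vectors of smaller depth have entries in $I+(x_1^{s'})$. Construct $\pi$ with one idle coordinate $z_\beta$ for each $\varphi_\beta$. For $r\in\{s,s'\}$ consider the remainder
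\[
R^{(r)}=\lambda\,\chi(u)\Big(x_1^re_b+\sum_\beta z_\beta\varphi_\beta\Big),
\]
where $\chi$ has compact support in $P$ and equals $1$ near $0$. For small $\lambda$, Proposition~\ref{pro:trivial} shows that the germ $g^{(r)}$ of $\pi_{E+R^{(r)}}$ at the origin is topologically equivalent to the germ of $\pi$. Its local algebra has dimension $\delta_r$.

For $\gamma\in\g$ we have $\gamma f=\gamma f^{(r)}-\lambda\,\gamma(x_1^re_b)$. It follows that the $\varphi_\alpha$ and $\varphi_\beta$ span the quotient of the space of all germs by the extended contact tangent space of $f^{(r)}$. So $E+R^{(r)}$ is a $\K$-versal deformation of $f^{(r)}$. By Martinet's theorem \cite{Mar}, the projection from the zero set of a regular $\K$-versal deformation to its parameter space is $C^\infty$-stable. We take $g=g^{(s)}$ and $g'=g^{(s')}$.
\end{proof}

\appendix
\section{Construction of a rigid set}\label{s:semigroup}

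We prove Proposition~\ref{pro:rigid}. An integer $y$ is identified with $(y,0)\in G$.

\subsection{Multipliers and letters}
We will use twice the following observation on \emph{clusters}. Suppose that a sum of at most $h$ terms $c\,3^i$, with integers $|c|\le C$, is zero. Let $3^\Delta>hC$. Order the terms by exponent, and cut the list wherever consecutive exponents differ by more than $\Delta$. Then every resulting cluster has sum zero. Indeed, if the lowest cluster has top exponent $i$, its sum is divisible by $3^{i+\Delta}$ and is smaller than this number in absolute value. Now use induction.

Let $\{1,\dots,8\}=J_+\sqcup J_-$ with $|J_\pm|=4$. Let $e\in\ZZ^8$ be equal to $1$ on $J_+$ and to $-1$ on $J_-$.

\begin{lemma}\label{lem:multipliers}
There are positive integers $a_1,\dots,a_8$, with minimum $a_*$ and maximum $a^*$, such that:
\begin{enumerate}
\item $a^*\le1.05\,a_*$ and $\langle e,a\rangle=0$;
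\item if each entry of $c\in\ZZ^8$ is a signed sum of at most $24$ powers of $3$, and $\langle c,a\rangle=0$, then $c\in\ZZ e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $X$, the number of integer points $a\in[X,1.05X]^8$ with $\langle e,a\rangle=0$ is at least a constant times $X^7$. A relation as in (2) splits into clusters, with $\Delta=O(\log X)$. After division by a power of $3$, each cluster gives a relation whose exponents are $O(\log X)$. There are only $(\log X)^{O(1)}$ such coefficient vectors. Each of them outside $\ZZ e$ is orthogonal to $O(X^6)$ of our points. Choose $a$ orthogonal to none of these.
\end{proof}

The differences $a_j-a_*$ are divisible by $\gcd(a_1,\dots,a_8)$. So we can choose $s$ such that every $6(a_j-a_*)3^s$ is a sum, possibly empty, of numbers $a_k$. Choose $q$ larger than $6$, than $2a^*$, and than the number of terms in each of these sums. Finally, let $r\ge s$ be sufficiently large. Below, \emph{bounded} means bounded independently of $r$ and $\ell$.

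Put $\tau=(0,1)\in G$ and
\[
W=\{0,\tau\}\cup\{a_j3^i\mid1\le j\le8,\ 0\le i\le r\},\qquad M=6a_*3^r .
\]
The elements of $W$ are \emph{letters}, and the letters $a_j3^i$ form the $j$-th \emph{column}. A \emph{word} $\omega$ is a finite multiset of letters. It has a length $\#\omega$ and a sum $\sigma(\omega)\in G$. Define
\[
B=\{M+\sigma(\omega)\mid\#\omega=q\}.
\]
This set contains $M$ and $M+\tau$, which have the same weight. We show that it is rigid. Fix $\ell$ and $\theta$ as in Definition~\ref{df:rigid}.

\subsection{Free words}
Two words are \emph{equivalent} if $\#\omega'=\#\omega+kq$ and $\sigma(\omega')=\sigma(\omega)-kM$ for some $k\in\ZZ$. A word $\omega$ is \emph{blocked} if, for some $k\in\ZZ$, the element $\sigma(\omega)-\ell-kM$ is the sum of a word of length $\#\omega+kq$. Otherwise it is \emph{free}. The following facts are immediate.
\begin{enumerate}
\item[(F1)] Subwords of free words are free, and so are words equivalent to free words.
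\item[(F2)] A word of length $kq$ is free if and only if $kM+\sigma(\omega)-\ell\notin S$.
\item[(F3)] If $\#\omega<q$ and $|\sigma(\omega)|\le M$, then $\omega$ can be blocked only with $k=0$. In particular, the words $0$, $00$ and $\tau\tau$ are free.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $y\in\ZZ$, and let $c$ and $h$ be bounded positive integers. For all but a bounded number of exponents $i$, independently of $y$, the following holds. Every word of length at most $h$ whose sum has weight $y+c\,3^i$ contains a nonempty subword with sum $c\,3^i$.
\end{lemma}
\begin{proof}
If no such word exists for any $i$, there is nothing to prove. Otherwise, $y$ is a sum of at most $h+1$ terms $c'3^{i'}$ with bounded coefficients. Fix one such expression. Given a word as in the statement, its letters of positive weight, the terms of $-y$, and $-c\,3^i$ add up to zero. Clusters in this sum have bounded diameter. So if $i$ is not within a bounded distance of one of the exponents $i'$, the cluster of $-c\,3^i$ contains no term of $-y$. The letters in this cluster form the required subword.
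\end{proof}

\begin{lemma}\label{lem:padding}
For any four free words of length less than $2q$ there is a letter whose addition leaves all of them free.
\end{lemma}
\begin{proof}
Let $\omega$ be one of the words, and let $w=a_j3^i$. Suppose that $\omega w$ is blocked. Then $\sigma(\omega)-\ell-kM+w$ is the sum of a word of length $\#\omega+1+kq$. Here $-2\le k\le2q$, because lengths and weights of words are nonnegative. By Lemma~\ref{lem:split}, for all but a bounded number of $w$ this word contains a nonempty subword with sum $w$. Deleting it and adding zeros shows that $\omega$ is blocked, a contradiction. So only a bounded number of letters must be avoided, and $r$ is large.
\end{proof}

For a word $\omega$ of length $q$ we write $\theta(\omega)=\theta(M+\sigma(\omega))$.

\begin{lemma}\label{lem:additive}
There are a number $\theta_0$ and a function $\beta$ on the free letters, with $\beta(0)=0$, such that $\theta(\omega)=\theta_0+\beta(\omega)$ for all free words of length $q$. Here $\beta(\omega)$ is the sum of $\beta$ over the letters of $\omega$. If $\omega$ and $\omega'$ are equivalent free words with $\#\omega\le q$ and $\#\omega'=\#\omega+kq$, $k\in\{0,1\}$, then
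\begin{equation}\label{w:additive}
\beta(\omega)=\beta(\omega')+k\theta_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $w,w'$ be free letters. By Lemma~\ref{lem:padding} there is a word $\phi$ of length $q-1$ such that $w\phi$ and $w'\phi$ are free. We claim that $\theta(w\phi)-\theta(w'\phi)$ does not depend on $\phi$. Let $\phi'$ be another choice. Choose a word $z\psi$ of length $q$, with $z$ a letter, whose addition leaves $w\phi$, $w'\phi$, $w\phi'$ and $w'\phi'$ free. By (F2) and the hypothesis on $\theta$,
\[
\theta(w\phi)+\theta(z\psi)=\theta(z\phi)+\theta(w\psi),
\]
and likewise for $w'$. Subtracting, we get $\theta(w\phi)-\theta(w'\phi)=\theta(w\psi)-\theta(w'\psi)$. The same holds for $\phi'$, which proves the claim.

Define $\beta(w)=\theta(w\phi)-\theta(0\phi)$. Using one $\phi$ for $w$, $w'$ and $0$, we see that the difference in the claim equals $\beta(w)-\beta(w')$. So $\theta-\beta$ takes the same value on two free words of length $q$ that differ in one letter. Given any two free words $\omega_1,\omega_2$ of length $q$, choose $\psi$ of length $q$ with $\omega_1\psi$ and $\omega_2\psi$ free. One passes from $\omega_i$ to $\psi$ through subwords of $\omega_i\psi$, changing one letter at a time. Hence $\theta-\beta$ is a constant $\theta_0$.

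For the last statement, extend $\omega$ to a free word $\omega\psi$ of length $q$. The equivalent word $\omega'\psi$ is free, and it is a union of $k+1$ words of length $q$. We obtain two factorizations of the element $d=M+\sigma(\omega\psi)$, and $d-\ell\notin S$. The hypothesis on $\theta$ gives \eqref{w:additive}.
\end{proof}

By (F2), it remains to find $\kappa$ with $\beta(w)=\kappa|w|$ for all free letters $w$, and $\theta_0=\kappa M$. The equivalent words $\tau\tau$ and $00$ give $\beta(\tau)=0$.

\subsection{Columns}
We say that $\ell$ \emph{meets} the $j$-th column if $|\ell|=\langle c,a\rangle$, where $c_k\le0$ for $k\ne j$ and each entry of $c$ is a signed sum of at most $12$ powers of $3$. This is the case if a word of three or six copies of a letter of this column is blocked with $k=0$.

\begin{lemma}\label{lem:one}
The element $\ell$ meets at most one column.
\end{lemma}
\begin{proof}
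Suppose that it meets columns $j\ne j'$, with vectors $c$ and $c'$. By Lemma~\ref{lem:multipliers} we have $c-c'=\mu e$ for an integer $\mu$. Since $c'_j\le0$, we get $c_j\le|\mu|$. There are at least two indices $k\notin\{j,j'\}$ with $\mu e_k=-|\mu|$, and for them $c_k\le-|\mu|$. Hence $|\ell|\le|\mu|(a^*-2a_*)\le0$, a contradiction.
\end{proof}

Call the $j$-th column \emph{good} if the word $www$ is free for every $w=a_j3^i$ with $i<r$. By (F3) and Lemma~\ref{lem:one}, at most one column is not good.

\begin{lemma}\label{lem:good}
All letters of good columns are free, and there is $\kappa$ such that $\beta(w)=\kappa w$ for all of them.
\end{lemma}
\begin{proof}
The word $www$ is equivalent to $(3w)00$. So in a good column all letters are free, and \eqref{w:additive} gives $\beta(a_j3^i)=\kappa_ja_j3^i$ for some $\kappa_j$.

Let columns $j$ and $k$ be good, and let $i\le r/2$. Let $\omega$ consist of $a_k$ copies of $a_j3^i$ and $a_j$ zeros. It is equivalent to the word with $j$ and $k$ interchanged. Its length is less than $q$, and its sum $a_ja_k3^i$ is less than $M$. If $\omega$ is blocked, then by (F3) some word of bounded length has sum of weight $-|\ell|+a_ja_k3^i$. Such a word cannot contain a subword with sum $a_ja_k3^i$, as the rest would have negative weight. By Lemma~\ref{lem:split}, $\omega$ is free for some $i\le r/2$. Then \eqref{w:additive} gives $\kappa_j=\kappa_k$.
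\end{proof}

\begin{lemma}\label{lem:bad}
We have $\beta(w)=\kappa w$ also for the free letters $w$ of a column that is not good.
\end{lemma}
\begin{proof}
Let $j$ be this column. By symmetry we may assume that $j\in J_+$. Let $w=a_jy$ be free, where $y=3^i$. Consider the word $\omega=(a_ky)_{k\in J_+}$. It is equivalent to $(a_ky)_{k\in J_-}$. If $\omega$ is free, the claim follows from \eqref{w:additive} and Lemma~\ref{lem:good}.

Suppose that $\omega$ is blocked. By (F3), $\sigma(\omega)-\ell$ is the sum of a word $\omega'$ of length four. Let $n_ka_k$ be the sum of its letters in column $k$. Then $|\ell|=\langle c',a\rangle$, where
\[
c'_k=y-n_k\quad(k\in J_+),\qquad c'_k=-n_k\quad(k\in J_-).
\]
Since column $j$ is not good, we also have $|\ell|=\langle c,a\rangle$, where $c_k\le0$ for $k\ne j$, at most three of these entries are nonzero, and every entry of $c$ is a signed sum of at most four powers of $3$. By Lemma~\ref{lem:multipliers}, $c-c'=\mu e$. Some $k\in J_-$ has $c_k=0$, and so $\mu=-n_k\le0$.

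Suppose that $\mu<0$. Then $n_k=-c_k-\mu>0$ for all four $k\in J_-$. So $\omega'$ has no letters in the columns of $J_+$, and $c_k=y+\mu$ for all $k\in J_+$. In particular $c_j\le0$, which contradicts $|\ell|>0$.

Hence $c=c'$, and $c_j\le y$. For $k\in J_+\setminus\{j\}$ we have $0<|\ell|\le ya_j+c_ka_k$, so
\[
y\le n_k=y-c_k<3y .
\]
Each of these three columns contains at least one letter of $\omega'$, and therefore at most two. Two powers of $3$ smaller than $y$ have sum smaller than $y$. So $\omega'$ contains the letter $a_ky$ for every $k\in J_+\setminus\{j\}$. Its fourth letter is then $w-\ell$. This contradicts the freeness of $w$.
\end{proof}

\begin{lemma}\label{lem:level}
We have $\theta_0=\kappa M$.
\end{lemma}
\begin{proof}
Let $\omega_j$ consist of six copies of $a_j3^r$. We claim that some $\omega_j$ is free.

Suppose first that $|\ell|>6(a^*-a_*)3^r$. Then $\sigma(\omega_j)-\ell-M$ has negative weight, so $\omega_j$ can be blocked only with $k=0$. By Lemma~\ref{lem:one} this happens for at most one $j$.

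Suppose now that $|\ell|\le6(a^*-a_*)3^r$, and take $j$ with $a_j=a_*$. Then $\sigma(\omega_j)=M$ and
\[
5.7\,a_*3^r\le M-|\ell|<M .
\]
Six letters with exponent $r$ have total weight at least $M$. Any other six letters have total weight at most $\frac{16}{3}a^*3^r\le5.6\,a_*3^r$. So $\omega_j$ is free by (F3), and the claim is proved.

By the choice of $s$ and $q$, the number $\sigma(\omega_j)-M=6(a_j-a_*)3^r$ is a sum of fewer than $q$ letters with exponent $r-s$. Adding zeros, we get a word $\omega'$ of length $6+q$ that is equivalent to $\omega_j$. All its letters are free by (F1). Formula \eqref{w:additive} now reads $\kappa\,\sigma(\omega_j)=\kappa\big(\sigma(\omega_j)-M\big)+\theta_0$.
\end{proof}

Let $g=M+\sigma(\omega)\in B$ with $g-\ell\notin S$. The word $\omega$ is free by (F2), so Lemmas~\ref{lem:additive}, \ref{lem:good}, \ref{lem:bad} and \ref{lem:level} give $\theta(g)=\kappa|g|$. This proves Proposition~\ref{pro:rigid}.

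\end{document}
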